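\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf (#1)}\ \slshape}{\par\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\title{\bf Short Rainbow Circuits in Regular Matroids\\ with Colour Classes of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simple regular matroid coloured with $n=r(M)+1$ colours, each used at least $k$ times. McGuinness showed that for $k=2$ there is a rainbow circuit of size at most $\lceil n/2\rceil$. We prove that, once $n$ exceeds an absolute constant, there is for every $k$ a rainbow circuit of size at most $n/k+74$, and one of the optimal size at most $\lceil n/k\rceil$ whenever $n\ge 2k^2-3k+1$. This is the range in which Shen proved the Caccetta--H\"aggkvist conjecture, which is a special case.
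\end{abstract}

\section{Introduction}

Let $(M,c)$ be a matroid with a colouring $c$ of its elements. A set is {\bf rainbow} if its elements have distinct colours. The {\bf rainbow girth} $g=g(M,c)$ is the least size of a rainbow circuit. The colouring is {\bf $k$-bounded} if no colour class has more than $k$ elements.

Our subject goes back to the following conjecture \cite{CH}.

\begin{conjecture}[Caccetta, H\"aggkvist]\label{conj-CH}
A simple digraph with $n$ vertices and all out-degrees at least $k$ has a directed cycle of length at most $\lceil n/k\rceil$.
\end{conjecture}

Shen proved this for $n\ge 2k^2-3k+1$ \cite{Shen1}, and proved the bound $n/k+73$ in general \cite{Shen2}. If each arc is coloured by its tail, the rainbow cycles are exactly the directed ones. This led Aharoni (see \cite{ADH}) to the graphic case of the next statement.

\begin{conjecture}\label{conj-reg}
Let $M$ be a simple regular matroid and let $c$ be a colouring with $n=r(M)+1$ colours, each used at least $k$ times. Then $g(M,c)\le\lceil n/k\rceil$.
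\end{conjecture}

For graphs, DeVos et al.\ \cite{DeVos} settled the case $k=2$, and Hompe and Huynh \cite{HH} proved the bound $n/k+O(k^5\log^2k)$. Hao, Lei, Liu and Xu \cite{HLLX} reduced this to $n/k+5000$. They also obtain the exact bound in Shen's range when $k\ge4$ and $n/k\ge10^5$. For regular matroids, the case $k=2$ was conjectured in \cite{DeVos} and proved in \cite{McG}.

\begin{theorem}[McGuinness]\label{the-McG}
Conjecture \ref{conj-reg} holds for $k=2$.
\end{theorem}

We extend this to colour classes of every size.

\begin{theorem}\label{the-main}
There is an absolute constant $n_0$ with the following property. Let $M$ be a simple regular matroid with $n=r(M)+1\ge n_0$, and let $c$ be a colouring with $n$ colours, each used at least $k$ times. Then:
\begin{itemize}
\item[i)] $g(M,c)\le n/k+74$.
\item[ii)] If $n\ge 2k^2-3k+1$, then $g(M,c)\le\lceil n/k\rceil$.
\item[iii)] If $n>k^{1.01}$ and $g(M,c)>\lceil n/k\rceil$, then Conjecture \ref{conj-CH} fails for some digraph with out-degree $k$ and at most $n$ vertices.
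\end{itemize}
\end{theorem}

Since $g\le n$ always holds, part i) proves Conjecture \ref{conj-reg} for all $n$ and $k$ up to an absolute additive constant. Part ii) with $k=3$ appears to be new even for graphs. We do not prove the whole of Conjecture \ref{conj-reg}, which contains Conjecture \ref{conj-CH}, and we have not computed $n_0$. For $k=2$ we quote Theorem \ref{the-McG}. The cases $k\ge3$ do not depend on it.

The bound in ii) is attained by the digraph on $\mathbb Z_n$ with arcs from $i$ to $i+1,\dots,i+k$. For binary matroids nothing like it is true. Let $2^d\ge k$, and let $N$ be a simple binary matroid on $n$ elements whose cycle space is a repeated simplex code of dimension $d+1$. Replace each vector $v$ of $N$ by the colour class $\{v\}\times GF(2)^d$. The result has rank $n-1$, and all its rainbow circuits have more than $n/2$ elements. For $k=2$ this gives $2n/3$, the ratio announced by Bai, Bowler and Huynh (see the arXiv version of \cite{DeVos}).

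As in \cite{McG}, we combine Seymour's decomposition theorem with a theorem of B\'erczi and Schwarcz. The growth process in Lemma \ref{lem-closed} is taken from \cite{HH}. Deleting vertices that are not centres of monochromatic stars is an idea of \cite{DeVos,HH}, and Section \ref{sec-graphic} adapts the method of \cite{HLLX}. The main new step is in Section \ref{sec-large}, where we show that the decomposition tree of a minimal counterexample has bounded size.

\subsection{Notation}

Our matroid terminology is that of \cite{Oxl}. We regard a simple binary matroid as a set of nonzero vectors over $GF(2)$, and write $\spn X$ for the span of $X$. The {\bf nullity} of $X$ is $|X|-\dim\spn X$. The {\bf support} of a linear functional is the set of matroid elements on which it is $1$. A {\bf transversal} of a family of classes consists of one element from each. A graph $G$ has $\nu(G)$ vertices and $\varepsilon(G)$ edges. A {\bf star} is a set of edges with a common end. All digraphs are simple unless they arise by contraction.

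Two distinct circuits and their symmetric difference cover each element at most twice. This gives the following.

\begin{observation}\label{obs-theta}
In a binary matroid, a set $X$ of nullity at least $2$ contains a circuit of size at most $2|X|/3$.
\end{observation}

\section{Two theorems for dense matroids}

Let $k\ge3$. A coloured simple regular matroid $(M,c)$ is {\bf $k$-dense} if $c$ is $k$-bounded and $E=E(M)$ is a minimal set satisfying $|E|\ge k(r(E)+1)$. We write $V=\spn E$ and $r=\dim V$. A class is {\bf full} if it has $k$ elements. There are at least $r+1$ classes, and if there are exactly $r+1$ then all are full. Applying minimality to $E\cap W$ gives
\begin{equation}\label{eq-dense}
|E-W|>k\cdot\codim W\qquad\text{for every proper subspace $W$ of $V$.}
\end{equation}

The main theorem will be deduced from the next two results.

\begin{theorem}\label{the-large}
There is an absolute constant $C$ such that if $k\ge3$, $n\ge k^C$, and $(M,c)$ is $k$-dense with $r<n$, then $g\le\lceil n/k\rceil$.
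\end{theorem}

\begin{theorem}\label{the-small}
For every $C$ there is a $k_0$ such that if $k\ge k_0$, $n\le k^C$, and $(M,c)$ is $k$-dense with $r<n$, then $g\le n/k+74$. If also $n>k^{1.01}$, then either $g\le n/k$, or some digraph with out-degree $k$ and at most $n$ vertices has no directed cycle shorter than $g$.
\end{theorem}

\subsection{Decompositions}

Let $E$ be a simple regular matroid spanning $V$. Let $\T$ be a tree with a regular set $P_t\subseteq V-0$, called a {\bf piece}, at each node $t$. For a set $I$ of nodes, let $V_I$ be the span of the pieces in $I$, and let $V^I$ be the span of the other pieces. Put $r_t=\dim V_t$. If $I$ is a component of $\T-f$ for an edge $f$, then $V_I$ and $V^I$ are the {\bf sides} of $f$, and we put $L_f=V_I\cap V^I$.

We call this a {\bf decomposition} of $E$ if the pieces cover $E$, and every edge $f=tt'$ satisfies $\dim L_f\le2$ and $L_f-0\subseteq P_t\cap P_{t'}$. The following facts are immediate from the definition.
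\begin{itemize}
\item If $I$ is a subtree, then $V_I\cap V^I$ is the sum of the spaces $L_f$ for the edges $f$ leaving $I$. A functional on $V_I$ that vanishes on these spaces extends to one that vanishes on $V^I$.
\item $E\cap V_t\subseteq P_t$. If $f'$ lies between $f$ and $f''$, then $L_f\cap L_{f''}\subseteq L_{f'}$.
\item For pairwise disjoint sets $I$, the spaces of functionals vanishing on $V^I$ are independent. In particular, $\sum_I\codim V^I\le r$.
\end{itemize}

A piece, or its node, is {\bf sparse} if it is cographic or isomorphic to $R_{10}$, is not graphic, and has no $M(K_4)$-restriction. A sparse piece has $r_t\ge4$ and $|P_t|\le3r_t-3$.

\begin{lemma}\label{lem-decomp}
Every simple regular matroid has a decomposition in which every node is graphic or sparse, no two graphic nodes are adjacent, and no leaf $t$ has $V_t\subseteq V^t$.
\end{lemma}

\begin{proof}
Say that a piece $P$ {\bf splits} if $P\subseteq P'\cup P''$, where $P'$ and $P''$ are regular, their spans are proper subspaces of $\spn P$ meeting in a space $L$ of dimension at most $2$, and $L-0\subseteq P'\cap P''$. We may then replace the node by two adjacent nodes. Each old set $L_f-0$ at this node lies in $P'$ or in $P''$, since if two points of a triangle lie in $P'$ then so does the third. Attaching $f$ accordingly gives a decomposition.

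Start with one node and split as long as possible. The process ends because ranks decrease. By Seymour's theorem \cite{Sey}, a regular matroid is graphic, cographic, isomorphic to $R_{10}$, or a $1$-, $2$- or $3$-sum of smaller regular matroids. Such a sum splits, so every piece is now of one of the first three kinds.

The matroid $R_{10}$ has no triangle. Suppose that $P=M^*(H)$, with $H$ connected, has rank at least $4$ and an $M(K_4)$-restriction. Then $H$ contracts to $K_4$, and one of the four branch sets contains a cycle. The three edges leaving this branch set form a triangle of $P$, along which $P$ splits. Hence every non-graphic piece is sparse.

Finally, merge adjacent graphic nodes. This glues two graphs along a vertex, an edge or a triangle, so the new piece is graphic. Then repeatedly discard any leaf whose piece lies in that of its neighbour.
\end{proof}

From now on all decompositions are as in Lemma \ref{lem-decomp}. For a graphic node $t$ we fix a connected simple graph $G_t$ with $P_t=M(G_t)$. For a leaf $t$ we put $\rho_t=\codim V^t\ge1$.

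\begin{lemma}\label{lem-leaves}
Let $(M,c)$ be $k$-dense.
\begin{itemize}
\item[i)] If $\T$ has one node, then $M$ is graphic.
\item[ii)] Otherwise every leaf $t$ is graphic and has $|E-V^t|>k\rho_t$, and some leaf has $\rho_t\le r/2$.
\item[iii)] If a sparse node has just two edges $f,f'$, then neither of $L_f,L_{f'}$ contains the other.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $t$ is sparse and $L=V_t\cap V^t$ is either $0$ or a single space $L_f$. Then
$$|E-V^t|\le3r_t-3-|L-0|\le3(r_t-\dim L),$$
contrary to (\ref{eq-dense}). This proves i), iii) and that leaves are graphic. The rest follows from (\ref{eq-dense}) and the fact that $\T$ has two leaves.
\end{proof}

Sharper forms of the next lemma are due to Knauer \cite{Kna} and to Chandrasekaran, Chekuri and Zhu \cite{CCZ}. We include a proof of the weak form that we need.

\begin{lemma}\label{lem-nullity}
There is an absolute constant $a$ such that, for every integer $q\ge2$, a simple regular matroid $R$ of nullity at least $aq^3$ has a circuit of size at most $|R|/q$.
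\end{lemma}

\begin{proof}
Root a decomposition of $R$ and assign each element to one piece containing it. Let $h$ be a large constant multiple of $q^2$. Choose a deepest node $t$ for which the set $R_t$ of elements assigned to $t$ and its descendants is dependent. If $R_t$ has nullity at most $h$, delete it and repeat. Each deletion lowers the nullity by at most $h+2$, and $q$ deletions give $q$ disjoint circuits. So we may assume that $R_t$ has nullity greater than $h$, while $R_{t'}$ is independent for every child $t'$ of $t$.

For each child $t'$, choose a basis of $\spn{R_{t'}}\cap V_t$, which has at most two vectors. Weight each of these by the size of the subset of $R_{t'}$ that sums to it. Add the elements assigned to $t$, with weight $1$. We obtain a multiset in $P_t$ of total weight at most $2|R|$. Its zero-sum subsets correspond bijectively to those of $R_t$, and weight is at least size. It therefore has nullity greater than $h$, and it suffices to find in it a nonempty zero-sum subset carrying at most $1/(2q)$ of the weight.

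If $P_t$ is graphic, there are $2q$ disjoint circuits, since a graph with cycle rank at least a constant times $q\log q$ has $2q$ edge-disjoint cycles \cite{EP}. If $P_t\simeq R_{10}$, the same follows greedily, as circuits have at most six elements. If $P_t$ is cographic, the multiset is the cocycle matroid of a connected graph with more than $h$ vertices, and we take the lightest vertex cut.
\end{proof}

\section{Colourings of binary matroids and cycles in digraphs}

We use the theorem of B\'erczi and Schwarcz (see also \cite[Theorem 3.1]{McG}) in the following form.

\begin{theorem}[\cite{BS}]\label{the-BS}
Suppose that every transversal of $m$ nonempty sets of vectors in $GF(2)^m$ is a basis. Then the sets can be ordered $A_1,\dots,A_m$ so that each $A_i$ lies in a single coset of $\spn{A_1\cup\dots\cup A_{i-1}}$.
\end{theorem}

\begin{theorem}[Shen \cite{Shen1,Shen2}]\label{the-Shen}
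Let $D$ be a digraph with $m$ vertices and no sink, and let $\ell$ be the length of a shortest directed cycle.
\begin{itemize}
\item[i)] If $\ell\ge2k-1$, then $m\ge k(\ell-1)+1-\sum_v\max\{0,k-d^+(v)\}$.
\item[ii)] If all out-degrees are at least $k$, then $\ell\le m/k+73$.
\end{itemize}
\end{theorem}

By i), if all out-degrees are $k$ and $n\ge\max\{m,\,2k^2-3k+1\}$, then $\ell\le\lceil n/k\rceil$.

Let $U$ be a set of vertices in a digraph. A set $F\subseteq U$ is {\bf $U$-closed} if each of its vertices has an out-neighbour that is in $F$ or outside $U$.

\begin{lemma}\label{lem-closed}
Suppose that every vertex of $U$ has out-degree $k$. Let $T\subseteq U$ with $|T|\le h$, where $h\ge1$. Let $Y\subseteq U$ be a set of vertices each having an out-neighbour outside $U$. Then $U$ contains either a directed cycle, or a $U$-closed set including $T$, of size at most $(|U|-|Y|)/k+4kh$.
\end{lemma}

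\begin{proof}
Let $X_0$ be the set of vertices outside $U$, and let $X_1=X_0\cup Y$. Given $X_i$, form $X_{i+1}$ as follows. If some vertex outside $X_i$ has all its out-neighbours in $X_i$, add this one vertex. If not, but at least $2kh$ vertices outside $X_i$ have an out-neighbour in $X_i$, add all of them. Otherwise stop.

If vertices remain when we stop, they induce a digraph with no sink, in which fewer than $2kh$ vertices have out-degree below $k$. Theorem \ref{the-Shen} i) then gives the required cycle. So assume that no vertex remains.

Let $\B$ be a family of at most $h$ disjoint nonempty subsets of $X_i$, each of size at most $k$. We show by induction on $i\ge1$ that there is a $U$-closed set $F$ such that $F\cup X_0$ meets every member of $\B$, and
\begin{equation}\label{eq-pot}
k|F|\le|X_i-X_1|+\sum_{B\in\B}(2k-|B|).
\end{equation}
For $i=1$, choose one vertex from each member and let $F$ consist of those in $Y$. For $i>1$, we replace $\B$ by a family in $X_{i-1}$. It suffices that the right side of (\ref{eq-pot}) falls by at least $k$ for each vertex that we put into $F$, and never rises.

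Suppose that $X_i=X_{i-1}+u$ arose from the first rule. If $u$ lies in no member, there is nothing to do. If $u\in B$ and $|B|\ge2$, replace $B$ by $B-u$. If $B=\{u\}$, put $u$ into $F$. When $N^+(u)$ misses the other members, replace $B$ by $N^+(u)$, and the right side falls by $k$. When $v\in N^+(u)\cap B'$ for another member $B'$, replace both $B$ and $B'$ by $\{v\}$, and it falls by $1+2k-|B'|>k$.

Suppose that $X_i$ arose from the second rule. Choose a vertex $u$ in each member $B$. If $u\in X_{i-1}$, replace $B$ by $\{u\}$. Otherwise put $u$ into $F$ and replace $B$ by a single out-neighbour of $u$ in $X_{i-1}$. Discard repeated members. At most $h$ vertices are put into $F$, and the right side falls by at least $2kh-kh$.

This proves (\ref{eq-pot}). Now apply it to the singletons of $T$.
\end{proof}

\section{Proof for large colour classes}\label{sec-graphic}

In this section we prove Theorem \ref{the-small}. The {\bf excess} of a coloured graph is its number of colours minus its number of vertices. We use \cite[Lemma 2.2]{HLLX}, with unit weights and with the parameter $c$ of that lemma equal to $1/4$.

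\begin{lemma}[Hao, Lei, Liu, Xu]\label{lem-HLLX}
Let $G$ be a simple coloured graph of excess $q\ge1$. Suppose that each vertex of a set $U$ is the centre of a monochromatic star with at least $d$ edges, that these stars have distinct colours, and that there are $b$ other colours. If $g>J$ for an integer $J\ge5000$, then
$$g\le w(q)\left(\frac{1.2|U|}{d}+|U|(J+1)e^{-0.24J}+11b\right),\qquad w(q)=\frac{2\log_2(q+1)}{3q}.$$
\end{lemma}

The function $w$ is decreasing, and $w(1)=2/3$.

Suppose that vertices are deleted independently, each with probability at most $p$. A class that is not a star then vanishes with probability at most $4p^2$. Indeed, one end of a fixed edge must be deleted, and so must one end of a fixed edge avoiding that end.

\subsection{A lemma for graphs}

\begin{lemma}\label{lem-graph}
For every $C$ the following holds when $k$ is large enough. Let $y\le k^C$, and let $G$ be a simple graph with a $k$-bounded colouring, where $k\le\nu(G)\le ky$ and $\varepsilon(G)\ge k(\nu(G)-3)$.
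\begin{itemize}
\item[i)] If $y\le k^{0.01}$, then $g\le y+74$.
\item[ii)] If $y>k^{0.01}$, then $g\le1.2y$. If in addition $\varepsilon(G)\ge k\nu(G)$, then either $g<y$, or every vertex is the centre of a class that is a star with $k$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
i) Merge classes of size at most $k/2$ in pairs for as long as possible, and discard the one that may remain. This creates no new rainbow cycle. If the excess is now $\xi$, then $\sum_A(k-|A|)\le k(\xi+4)$, where $A$ runs over the classes. In particular $\xi\ge-4$.

Put $a=k^{0.9}$. Let $U$ be the set of vertices incident with at least $k-2a$ edges of one colour, and designate one such colour at each. These colours are distinct. Let $N=V(G)-U$ and $\tau=|N|$. If $\tau\le a$, direct the designated stars outwards and apply Theorem \ref{the-Shen} ii) inside $U$. This gives $g\le ky/(k-3a)+73\le y+74$. So assume that $\tau>a$.

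For each class $A$ and vertex $v$, consider two sets: the ends of the edges of $A$ avoiding $v$, and the neighbours of $v$ along $A$. Retain each set if it arises from at least $a$ edges, so that it has at least $k^{0.45}$ vertices. Only polynomially many sets are retained. Sampling vertices with probability $k^{-0.4}$ therefore gives a set $S$ that meets all of them and has $|S|\le2k^{0.61}$. Delete the edges that miss $S$. Every colour survives.

We claim that some subgraph now has excess at least $k^{0.7}$. This is clear if $\xi\ge k^{0.7}$. Otherwise at most $2k^{0.8}$ classes had fewer than $k-a$ edges. Delete each vertex of $N-S$ independently with probability $1/8$. A class that had $k-2a$ edges at one vertex keeps an edge from that vertex to $S$. Any other class of original size at least $k-a$ still has an edge avoiding any given vertex, so it vanishes with probability at most $1/16$. There are at most $\tau+\xi$ such classes. The expected excess is thus at least
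$$\xi+\frac{\tau-|S|}{8}-\frac{\tau+\xi}{16}-2k^{0.8}\ge k^{0.7},$$
which proves the claim.

In this subgraph keep one edge of each colour and discard isolated vertices. Contract one edge at each vertex outside $S$. We obtain a multigraph with at most $|S|$ vertices and at least $k^{0.7}$ edges. It has a subgraph of minimum degree at least $k^{0.08}$, and hence a cycle of length at most $16$, because $(k^{0.08}-1)^8>|S|$. The contracted edges form disjoint stars, so $g\le48$.

\smallskip
ii) Now let $U$ be the set of centres of classes that are stars with at least $0.9k$ edges, and designate one such class at each. Define $N$, $\tau$ and $\xi$ as before, so that $\xi\ge-3$. There are $b=\tau+\xi$ undesignated classes. At most $10(\xi+3)$ classes have fewer than $0.9k$ edges. We may assume that $g>J=\lfloor y/2\rfloor$. With this $J$, the middle term in Lemma \ref{lem-HLLX} is less than $1$.

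\smallskip\noindent{\bf Case 1} $b\ge2000$.

Delete each vertex of $N$ independently with probability $1/100$. With probability $1-e^{-\Omega(k)}$, every star class with at least $0.9k$ edges keeps at least $0.8k$ of them. A non-star class vanishes with probability at most $4/10^4$, and any class vanishes with probability at most $2/100$. The expected excess is at least
$$\xi+\frac{\tau}{100}-\frac{4b}{10^4}-\frac{\xi+3}{5}-o(1)\ge0.0096b-3.$$
The excess is always polynomially bounded in $k$. So in some outcome all these stars keep $0.8k$ edges and the excess is $q\ge b/200\ge10$. Lemma \ref{lem-HLLX} gives
$$g\le w(q)(1.5y+1+11b)\le y/2+O(\log k)<y.$$

\noindent{\bf Case 2} $b<2000$.

Here $\tau\le2002$, and Theorem \ref{the-Shen} ii) applied inside $U$ gives
$$g\le\frac{ky}{0.9k-\tau}+73\le1.2y.$$
Suppose that $\varepsilon(G)\ge k\nu(G)$, so that $\xi\ge0$. If $\xi\ge1$, Lemma \ref{lem-HLLX} gives $g\le\frac23\cdot\frac43y+O(1)<y$. If $\xi=0$, every class has $k$ edges. Then either $N=\emptyset$, or deleting one vertex of $N$ destroys no colour and the same bound applies.
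\end{proof}

\subsection{The proof of Theorem \ref{the-small}}

Put $x=n/k$ and take a decomposition of $M$. If it has one node, then $M=M(G)$ for a connected graph $G$ with $2k<\nu(G)\le n$ and $\varepsilon(G)\ge k\nu(G)$. Apply Lemma \ref{lem-graph} with $y=x$. In the last outcome of that lemma, direct all the stars outwards. This gives the required digraph, and $g\le x+73$ by Theorem \ref{the-Shen} ii).

Otherwise take a leaf $t$ with $\rho=\rho_t\le r/2$, and let $G$ be the spanning subgraph of $G_t$ formed by the edges in $E$. Then $\nu(G)\le\rho+3$. By Lemma \ref{lem-leaves},
$$k\rho<|E-V^t|\le\binom\rho2+3\rho.$$
Hence $\rho>2k-5$ and $x>2$, and Lemma \ref{lem-graph} applies with $y=x/2+1$. Thus $g\le\max\{x/2+75,\ 0.6x+1.2\}$. This is at most $x+74$, and at most $x$ when $x>k^{0.01}\ge150$. \qed

\section{The proof of Theorem \ref{the-large}}\label{sec-large}

Let $(M,c)$ be $k$-dense with $r<n$. Put $x=n/k$ and suppose that $g>\lceil x\rceil$. A quantity is {\bf bounded}, written $O(1)$ in this section, if it is at most $k^a$ for an absolute constant $a$ that does not depend on $C$. By choosing $C$ large, we may assume that $x$ exceeds every bounded quantity that occurs. Let $\gamma\ge r+1$ be the number of classes.

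\begin{claim}{A}
There is a bounded $s$ such that every subspace $W$ meets at most $\dim W+s$ classes. At most $ks$ classes are not full.
\end{claim}

\begin{proof}
Let $s=\lceil a(2k)^3\rceil$, with $a$ as in Lemma \ref{lem-nullity}. A rainbow set of nullity exactly $s$ has at most $2n$ elements, so it would contain a circuit of size at most $x$. This proves the first statement. The second follows from $k\gamma-|E|\le ks$.
\end{proof}

Fix a decomposition $\T$. A vertex $v$ of a graph $G_t$ is {\bf inner} if it is not an end of an edge lying in one of the spaces $L_f$ at $t$. In that case there is a functional $\phi_v$ that vanishes on $V^t$ and is $1$ on exactly those edges of $G_t$ that are incident with $v$.

An inner vertex $u$ is a {\bf centre} if all the edges of some full class are incident with $u$. We choose one such class $A_u$. Let $U$ be the set of centres. Directing each $A_u$ away from $u$ gives a digraph $D$ on the disjoint union of the sets $V(G_t)$. Its directed cycles are rainbow circuits. Each $G_t$ has at most $n$ vertices, so Theorem \ref{the-Shen} i) gives the following.

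\begin{claim}{B}
Every nonempty subset of $U$ is left by an arc of $D$.
\end{claim}

\subsection{Bounding the decomposition}

A {\bf segment} is either a leaf of $\T$ or a path of nodes of degree two. For a segment $I$ we have $\dim(V_I\cap V^I)\le4$. A class is {\bf inside} $I$ if it misses $V^I$. It {\bf crosses} $I$ if it meets both $V^I$ and $E-V^I$. By (A), the number of classes crossing $I$ is at most
\begin{equation}\label{eq-cross}
(\dim V_I+s)+(\dim V^I+s)-\gamma\le2s+3.
\end{equation}
The segment $I$ is {\bf cyclic} if $V_I$ contains a rainbow circuit. It is {\bf loose} if some nonzero functional vanishes on $V^I$ and has no full class in its support.

\begin{claim}{C}
Any family of disjoint segments, each cyclic or loose, has bounded size.
\end{claim}

\begin{proof}
A cyclic segment has $\codim V^I\ge x-4$, so there are at most $2k$ of these.

Say that two loose segments $I,I'$ conflict if some class meets both $E-V^I$ and $E-V^{I'}$. These two sets are disjoint, so by (\ref{eq-cross}) each segment conflicts with at most $k(2s+3)$ others. If $m$ loose segments have no conflicts, the common kernel of their functionals has dimension $r-m$ and meets every full class. Hence $m\le s+ks$ by (A).
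\end{proof}

\begin{claim}{D}
Let $t$ be a leaf all of whose inner vertices are centres. Then $G_t$ has $\rho_t$ inner vertices. Moreover, there is a set $B$ of at most two non-inner vertices such that $G_t-B$ has $\rho_t+1$ vertices and contains an edge of $E$ in no class $A_u$. Consequently every leaf is cyclic or loose.
\end{claim}

\begin{proof}
By (B), the space $L_f$ at $t$ is nonzero. So $G_t$ has two or three non-inner vertices and $\rho_t$ inner ones. By Lemma \ref{lem-leaves}, some element of $E-V^t$ lies in no class $A_u$, and this edge has an inner end. Let $B$ consist of all but one of the non-inner vertices, chosen so as to avoid this edge.

Since $k\ge3$, each class $A_u$ in $G_t$ has an edge avoiding $B$. Thus $G_t-B$ carries $\rho_t+1$ colours, and $t$ is cyclic. A leaf with an inner vertex that is not a centre is loose.
\end{proof}

\begin{claim}{E}
A segment $J$ with at least $160(2s+4)$ sparse nodes is cyclic or loose.
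\end{claim}

\begin{proof}
Suppose not. Let $\bar V=V/V^J$. For a subsegment $I$, let $\A_I$ be the family of full classes inside $I$. Since $J$ is not loose, every transversal of $\A_J$ spans $\bar V$. Since $J$ is not cyclic, $|\A_J|\le\dim V_J\le\dim\bar V+4$. Give each element of these classes a {\bf home}, namely a node of $J$ whose piece contains it.

A {\bf frame} on a subsegment $I$ is a rainbow set $Q$, taken from the classes in $\A_J-\A_I$, such that $Q\cup R$ spans $\bar V$ for every transversal $R$ of $\A_I$. Its {\bf slack} is $\sigma=|Q|+|\A_I|-\dim\bar V$. The empty set is a frame on $J$ with slack at most $4$.

\medskip\noindent
(E.1) {\sl Let $Q$ be a frame on $I$ with slack $\sigma>0$, and let an edge $f$ divide $I$ into $I^-$ and $I^+$. Then one of $I^-,I^+$ has a frame with slack $\sigma-1$.}

\medskip
We work in $\bar V$, where the images of the two sides of $f$ meet in the image $\bar L$ of $L_f$. For a transversal $R$ of $\A_I$, partition $Q\cup R$ into $B^-$ and $B^+$ according to the side of $f$ on which the homes lie. Changing the representatives of $\A_{I^+}$ does not change $B^-$.

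By symmetry, it suffices to find $R$ and $y\in B^-$ such that $y$ is spanned by $(Q\cup R)-y$ however these representatives are changed. Indeed, removing $y$ and these representatives from $Q\cup R$ then leaves the required frame on $I^+$.

If $B^-$ is dependent for some $R$, take $y$ in a circuit of $B^-$. We may therefore assume that $B^-$ and $B^+$ are independent for every $R$. Then $\spn{B^-}\cap\spn{B^+}$ always has dimension $\sigma$. Fix $R$ and put $K^\pm=\spn{B^\pm}\cap\bar L$. These two spaces meet nontrivially and $\dim\bar L\le2$, so one contains the other, say $K^-\subseteq K^+$. Then $\dim K^-=\sigma$. After any change on $\A_{I^+}$, the intersection $\spn{B^-}\cap\spn{B^+}$ is a $\sigma$-dimensional subspace of $K^-$, and so equals $K^-$. Thus we may take for $y$ any element used in expressing a nonzero vector of $K^-$ as a sum over $B^-$. This proves (E.1).

\medskip
Apply (E.1) at most four times, each time halving the number of sparse nodes. We obtain a frame $Q$ of slack $0$ on a subsegment $I$ with at least $10(2s+4)$ sparse nodes. Put $W=V^J+\spn Q$. Every transversal of $\A_I$ is a basis of $V/W$. Let $A_1,A_2,\dots$ be the order on $\A_I$ given by Theorem \ref{the-BS}.

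An element of $Q-V^I$ belongs to a class crossing $I$. By (\ref{eq-cross}), some subsegment $I_1$ of $I$ has nine sparse nodes, begins and ends with a sparse node, and contains the home of no such element. Then $W\subseteq V^{I_1}$.

\medskip\noindent
(E.2) {\sl Some subsegment $I'$ of $I_1$ begins and ends with sparse nodes and can be cut into three blocks, each containing a sparse node, with the following property. The spaces $L_0,L_1,L_2,L_3$ of the four edges bounding the blocks, in order, meet pairwise in the same space $K$.}

\medskip
Cut $I_1$ into three blocks with three sparse nodes each. If the two end spaces of every block meet trivially, take $I'=I_1$ and $K=0$. Otherwise choose a block whose end spaces share a nonzero vector. Shrink it to begin and end with sparse nodes, and cut it into three blocks with one sparse node each. All four spaces contain that vector. By Lemma \ref{lem-leaves} iii), no two of them share more. This proves (E.2).

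\medskip
Since $I'$ contains two sparse nodes, $\dim V_{I'}\ge6$, and so $V^{I'}\ne V$. Let $A$ be the first class $A_i$ not contained in $V^{I'}$. As $W\subseteq V^{I'}$, the class $A$ lies in a single nonzero coset of $V^{I'}$. Hence $A\subseteq V_{I'}$, and any $a,a'\in A$ satisfy $a+a'=l_0+l_3$ for some $l_0\in L_0$ and $l_3\in L_3$. Let $V_j^-$ and $V_j^+$ be the sides of the edge belonging to $L_j$, with $V_0^-\subseteq V_1^-\subseteq V_2^-\subseteq V_3^-$.

If $a\in V_1^-$ and $a'\in V_2^+$, then $a+l_0=a'+l_3\in L_1\cap L_2=K$. This gives $a\in L_0$, which is false. By symmetry we may therefore assume that $A\subseteq V_2^-$. Now every $l_3$ as above lies in $V_2^-\cap L_3\subseteq L_2\cap L_3=K$. So $A$ lies in a coset of $L_0$. Since $|A|\ge3$, we have $\dim L_0=2$, and the sums $a+a'$ span $L_0$.

Let $p$ be the first node of $I'$, and let $f$ be its other edge. If $A$ lies in the side of $f$ away from $p$, then $L_0\subseteq L_f$, contrary to Lemma \ref{lem-leaves} iii). Otherwise $A$ meets $V_p$, and so $A\subseteq P_p$. Then three elements of $A$ together with $L_0-0$ form an $M(K_4)$-restriction of the sparse piece $P_p$, a contradiction.
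\end{proof}

By (C) and (D), $\T$ has boundedly many leaves. It therefore has boundedly many nodes of degree at least three, and boundedly many maximal segments. By (C) and (E), it has boundedly many sparse nodes. No two graphic nodes are adjacent, so we have proved the following.

\begin{claim}{F}
The number of nodes of $\T$, and the number of non-inner vertices, are bounded.
\end{claim}

\subsection{The graphic and cographic pieces}

Call a class {\bf spare} if it is not one of the classes $A_u$.

\begin{claim}{G}
The set $Z$ of inner vertices that are not centres has bounded size.
\end{claim}

\begin{proof}
For $u\in U$, let $S(u)$ be the set of sinks of $D$ reachable from $u$. Choose $Y\subseteq Z$ by taking each vertex independently with probability $p=1/(6k^2)$. Let $\bar Y$ consist of $Y$ and all centres $u$ with $|S(u)|\ge2$ and $S(u)\subseteq Y$. Each centre lies in $\bar Y$ with probability at most $p^2$.

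Let $W$ be the common kernel of the $\phi_v$ with $v\in\bar Y$. The graphs $G_t$ are connected, so $\codim W\ge|\bar Y|-O(1)$ by (F). A centre with all its out-neighbours in $\bar Y$ itself lies in $\bar Y$. Hence $A_u$ meets $W$ for every $u\in U-\bar Y$. If $m$ full spare classes miss $W$, then (A) gives $|Y|-m\le O(1)$.

By (A) and (F), at most $|Z|+O(1)$ spare classes meet the span of the graphic pieces, and only these can miss $W$. If a full one misses $W$, then $\bar Y$ contains an end of each of its edges. No single vertex of $Z$ is incident with them all. So among its at most $2k$ ends, $\bar Y$ contains a centre or two vertices of $Z$. This has probability at most $3k^2p^2=p/2$. Taking expectations gives $p|Z|/2\le O(1)$.
\end{proof}

\begin{claim}{H}
There is a subspace $W_0$ that contains every graphic piece and every class meeting a graphic piece, has dimension at most $|U|+O(1)$, and meets at least $\dim W_0+\gamma-r$ classes.
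\end{claim}

\begin{proof}
For each sparse node $t$, put $E_t=E-V^t$. We shall find a space $\Phi_t$ of functionals vanishing on $V^t$ such that:
\begin{itemize}
\item $\dim\Phi_t\ge r_t-O(1)$;
\item every class that meets the support of a member of $\Phi_t$ lies in $E_t$;
\item at most $\dim\Phi_t$ classes miss the common kernel of $\Phi_t$.
\end{itemize}
By (F) and (G), the common kernel $W_0$ of all the $\Phi_t$ is then as required.

If $r_t$ is bounded, take $\Phi_t=0$. By (\ref{eq-dense}) and (F),
$$3r_t-3\ge|P_t|\ge|E_t|\ge kr_t-O(1).$$
So we may assume that $k=3$ and $P_t=M^*(H)$, where $H$ is connected with minimum degree at least three. We have
$$\nu(H)=|P_t|-r_t+1,\qquad \sum_v(d_H(v)-3)=3r_t-3-|P_t|=O(1).$$
Thus $H$ has $2r_t-O(1)$ vertices. All but boundedly many of them are {\bf ordinary}, meaning that they have degree three and all their edges lie in $E_t$.

A cycle of $H$ contained in $E_t$ is the support of a functional vanishing on $V^t$. By (\ref{eq-dense}) it has length at least four. Also $E_t\ne P_t$, since otherwise $\codim V^t=r_t$ and (\ref{eq-dense}) fails.

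The three edges at an ordinary vertex form a circuit of $M$, so two of them have the same colour. A class can supply such a pair at no more than two ordinary vertices. If it does so at $u$ and $v$, then it is a path $u'uvv'$ in $E_t$. We call such a class a {\bf link}, with {\bf middle} vertices $u$ and $v$. No vertex is a middle vertex of two links. At most $r_t+s$ classes meet $V_t$, so there are at least $r_t-O(1)$ links. Hence all but boundedly many vertices are middle vertices.

In each link, direct $uu'$ and $vv'$ away from $u$ and $v$, and contract $uv$. Ignore all edges outside the links. In the resulting digraph each link is a vertex of out-degree two and in-degree at most two. The other vertices are sinks $z_1,\dots,z_h$, whose number and total in-degree are bounded. Every vertex can reach a sink. Otherwise, counting arcs shows that those which cannot form a component of $H$ made up of links, contrary to $E_t\ne P_t$.

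Let $X_i$ be the set of vertices that can reach $z_i$ but no earlier sink. No arc leaves $X_i\cup\dots\cup X_h$. Comparing in-degrees with out-degrees shows that boundedly many arcs enter this set. Thus boundedly many arcs join different parts $X_i$.

In each $X_i$ choose a spanning tree directed towards $z_i$. Each link $A$ has exactly one arc $e_A$ that is in no tree. For all but boundedly many links, $e_A$ has both ends in one part, and so closes a cycle of $H$ with tree arcs and contracted edges. Let $\Phi_t$ be spanned by the functionals of these cycles. They are independent, and they are supported on links. The edge $e_A$ of every remaining link lies in their common kernel. So $\Phi_t$ has all three properties.
\end{proof}

\subsection{Completing the proof}

A {\bf system} $(W,U',R)$ consists of a subspace $W$, a set $U'\subseteq U$ with $A_u\subseteq W$ for all $u\in U'$, and a rainbow set $R\subseteq E\cap W$ of bounded size that avoids these classes. Its {\bf surplus} is $|U'|+|R|-\dim W$. Its {\bf terminals} are the vertices of $U'$ that are ends of edges in $R$. There are at most $2|R|$ of them.

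By (B), the functionals $\phi_u$ with $u\in U'$ are independent on $W$. In particular $|U'|<n$. Let $F$ be a $U'$-closed set containing the terminals. For each vertex of $F$, add to $R$ an arc from that vertex whose head is not in $U'-F$. The resulting set is rainbow, and $\phi_u$ vanishes on it for every $u\in U'-F$. Therefore:

\begin{claim}{I}
There is a rainbow set of size $|F|+|R|$ whose nullity is at least the surplus.
\end{claim}

Let $Y$ be the set of vertices of $U'$ with an out-neighbour outside $U'$. By (I) and Lemma \ref{lem-closed}, a system of positive surplus gives
\begin{equation}\label{eq-system}
g\le(|U'|-|Y|)/k+O(1).
\end{equation}

\begin{claim}{J}
No system has surplus at least two.
\end{claim}

\begin{proof}
Suppose that $(W,U',R)$ does. Put $h=2|R|+1$ and $\ell=4k^2h+1$. We find a $U'$-closed set of size at most $x+O(1)$ containing the terminals. If $U'$ contains no directed path with $\ell$ vertices, it suffices to follow arcs from each terminal.

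Otherwise let $P$ be the vertex set of such a path, and let $v$ be an out-neighbour of its last vertex. Apply Lemma \ref{lem-closed} to $U'-P$, with $Y=\emptyset$. For $T$ take the terminals and $v$, as far as they lie in $U'-P$. The bound in the lemma is less than $x$, so the outcome is not a directed cycle. Adding $P$ to the closed set obtained gives the required set.

Now (I) and Observation \ref{obs-theta} give $g\le\frac23x+O(1)<x$, a contradiction.
\end{proof}

Let $R_0$ contain one element of $W_0$ from each spare class that meets $W_0$. By (A) and (H), $(W_0,U,R_0)$ is a system of surplus at least $\gamma-r$. By (J) we have $\gamma=r+1$, so every class is full. By (\ref{eq-system}) and $g>x$, we also have:

\begin{claim}{K}
Only boundedly many centres have an out-neighbour outside $U$.
\end{claim}

Suppose that there is a vertex $z\in Z$. Let $W=W_0\cap\ker\phi_z$, and let $U'$ be the set of centres with no arc to $z$. A class with an edge at $z$ lies in $W_0$, and it is not a star at $z$. Hence every class that meets $W_0$ also meets $W$. Choose an element of $W$ from each of these classes, other than the $A_u$ with $u\in U'$. By (K) this gives a system, and its surplus is at least two. This contradicts (J).

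Thus every inner vertex is a centre. By (B), $\T$ has more than one node. Take a leaf $t$ with $\rho_t\le r/2$, and take $B$ as in (D). Let $W$ be the span of the edges of $G_t-B$, so that $\dim W\le\rho_t$. Let $U'$ be the set of centres in $G_t$ with no arc into $B$. Let $R$ consist of the extra edge given by (D), together with an edge of $A_u$ avoiding $B$ for each of the other centres $u$ in $G_t$.

By (K), $(W,U',R)$ is a system, and its surplus is positive. Now (\ref{eq-system}) gives $g\le x/2+O(1)<x$. This contradiction proves Theorem \ref{the-large}. \qed

\section{Proof of main theorem}

If $k=1$, any transversal of the classes is dependent. If $k=2$, apply Theorem \ref{the-McG}. So let $k\ge3$. Take $C$ from Theorem \ref{the-large}, take $k_0\ge3$ from Theorem \ref{the-small} for this $C$, and put $n_0=k_0^C$.

Keep exactly $k$ elements of each colour. The remaining set has $kn$ elements and rank less than $n$, so it contains a $k$-dense restriction. Rainbow circuits of this restriction are rainbow circuits of $M$.

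If $n\ge k^C$, Theorem \ref{the-large} gives $g\le\lceil n/k\rceil$, and all three parts hold. Otherwise $k>k_0$, and Theorem \ref{the-small} gives i) and iii). Finally, if $n\ge2k^2-3k+1$, then $n>k^{1.01}$, and the digraph in Theorem \ref{the-small} has a directed cycle of length at most $\lceil n/k\rceil$ by Theorem \ref{the-Shen} i). This proves ii). \qed

\end{document}
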